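\documentclass[preprint,nopreprintnumbers,titlepage,amsmath,amssymb,aps,pre]{revtex4-2}

\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ef}{\mathbb{E}_{f}}
\newcommand{\Eh}{\mathbb{E}_{h}}
\newcommand{\SP}{S_{\text{P}}}
\newcommand{\SvN}{S_{\text{vN}}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{All Moments of Entanglement Entropies and Proof of Wei's Gaussian Conjecture over the Bures-Hall Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei proved the Sarkar-Kumar formulas for the mean purity and the mean von Neumann entropy over the Bures-Hall measure, and later conjectured that the von Neumann entropy has a Gaussian limit. Exact results for general subsystem dimensions $m\leq n$ have since reached the third order. We show that the eigenvalues $\lambda_{i}$ of the reduced density matrix satisfy
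\begin{equation*}
\mathbb{E}\left[\prod_{i=1}^{m}\frac{\Gamma\left(n+\frac{1}{2}\right)\lambda_{i}^{z\lambda_{i}}}{\Gamma\left(n+\frac{1}{2}+z\lambda_{i}\right)}\right]=\frac{\Gamma\big(mn-\frac{m^{2}}{2}+1\big)}{\Gamma\big(mn-\frac{m^{2}}{2}+1+z\big)}
\end{equation*}
for every complex $z$. The term linear in $z$ is the Sarkar-Kumar entropy formula. We also obtain a closed formula for all joint moments of purity and von Neumann entropy, the structure of the entropy cumulants of every order, and the explicit fourth cumulant. The Gaussian conjecture follows, in the stronger form where $m\to\infty$ and $n\geq m$ is arbitrary. The main step is an integration by parts that removes all logarithms from the entries of de Bruijn's Pfaffian.
\end{abstract}

\maketitle

\section{Introduction and the Results}
Let $A$ and $B$ be quantum systems of Hilbert space dimensions $m\leq n$. Superpose a Gaussian random vector of the composite system with its image under a suitably distributed random unitary acting on $A$, normalize, and trace out $B$. The eigenvalues $\lambda_{1},\dots,\lambda_{m}\geq0$ of the resulting density matrix follow the Bures-Hall measure~\cite{Hall98,Osipov10,Sarkar19}
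\begin{equation}\label{eq:BH}
f(\bm{\lambda})\propto\delta\left(1-\sum_{i=1}^{m}\lambda_{i}\right)\prod_{1\leq i<j\leq m}\frac{(\lambda_{i}-\lambda_{j})^{2}}{\lambda_{i}+\lambda_{j}}\prod_{i=1}^{m}\lambda_{i}^{\alpha},\qquad\alpha=n-m-\frac{1}{2}.
\end{equation}
In what follows $n\geq m$ may be any real number. We use the parameters
\begin{equation}
b=n+\frac{1}{2},\qquad d=mn-\frac{m^{2}}{2},\qquad N=2n,\qquad D=2d.
\end{equation}
The entanglement between $A$ and $B$ is measured by the quantum purity and the von Neumann entropy,
\begin{equation}
\SP=\sum_{i=1}^{m}\lambda_{i}^{2},\qquad\SvN=-\sum_{i=1}^{m}\lambda_{i}\ln\lambda_{i}.
\end{equation}
Both are bounded, so their joint moments determine their joint distribution. We write $\kappa_{l}$ for the $l$-th cumulant of $\SvN$ and $\psi_{k}=(\ln\Gamma)^{(k+1)}$ for the polygamma functions.

The two mean values
\begin{equation}\label{eq:means}
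\Ef[\SP]=\frac{N^{2}+D+1}{N(D+2)},\qquad\kappa_{1}=\psi_{0}(d+1)-\psi_{0}(b)
\end{equation}
were conjectured by Sarkar and Kumar~\cite{Sarkar19} and proved by Wei~\cite{Wei20a}. Further proofs use spectral moments~\cite{WHW26} and Toda-type equations~\cite{HWWF26}. Higher moments of purity were treated for $m=n$ in Refs.~\cite{Sommers04,Osipov10}, and up to the third order for $m\leq n$ by Li and Wei~\cite{LW21}. For the von Neumann entropy, Wei~\cite{Wei20b} found $\kappa_{2}$, and Wei, Huang, and Wei~\cite{WHW25} found $\kappa_{3}$. It was conjectured in Ref.~\cite{Wei20b} that $(\SvN-\kappa_{1})/\sqrt{\kappa_{2}}$ converges to a standard Gaussian variable when $m,n\to\infty$ with $m/n\in(0,1]$ fixed. Methods that reach every order exist for the Hilbert-Schmidt ensemble~\cite{BD19,HW25,Gersdorff26}, whereas the cumulant structure of the Bures-Hall ensemble is listed as an open problem in Ref.~\cite{SW26}. We solve this problem and prove the conjecture.

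Let $(a)_{z}=\Gamma(a+z)/\Gamma(a)$, and let $[z^{k}]$ extract the coefficient of $z^{k}$ from a power series. This coefficient is zero when $k<0$.

\begin{theorem}\label{t:id}
For every complex $z$,
\begin{equation}\label{eq:id}
\Ef\left[\e^{-z\SvN}\prod_{i=1}^{m}\frac{1}{(b)_{z\lambda_{i}}}\right]=\frac{1}{(d+1)_{z}}.
\end{equation}
\end{theorem}

At first order in $z$, Eq.~(\ref{eq:id}) is the formula for $\kappa_{1}$ in Eq.~(\ref{eq:means}). At second order it is the variance formula of Ref.~\cite{Wei20b},
\begin{equation}\label{eq:k2}
\kappa_{2}=-\psi_{1}(d+1)+\Ef[\SP]\,\psi_{1}(b).
\end{equation}

The general moment is a sum over partitions, for which we follow Ref.~\cite{Macdonald}. For a partition $\nu$ of size $|\nu|$, with $\ell$ nonzero parts and product of hook lengths $H_{\nu}$, put $\Delta_{c}=D+c(N+c)$ and
\begin{equation}\label{eq:sigma}
\sigma_{\nu}=\frac{\prod_{(i,j)\in\nu}\Delta_{j-i}}{(d)_{|\nu|}H_{\nu}}\prod_{i=1}^{\ell}\frac{(b-i)_{\nu_{i}}}{(2b-\ell-i)_{\nu_{i}}}\prod_{1\leq i<j\leq\ell}\frac{2b-i-j}{2b-i-j+\nu_{i}+\nu_{j}}.
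\end{equation}
For $\mu\subseteq\nu$ put
\begin{equation}\label{eq:C}
C_{\nu/\mu}=\det\Big([z^{\nu_{i}-\mu_{j}-i+j}]\,(b+\nu_{i}-i)_{z}\Big)_{i,j=1}^{\ell}.
\end{equation}
Empty products and determinants equal one. The Taylor coefficients of $(a)_{z}$ and of $1/(a)_{z}$ are polynomials in polygamma functions, since
\begin{equation}\label{eq:poch}
(a)_{z}=\exp\sum_{k\geq1}\psi_{k-1}(a)\frac{z^{k}}{k!}.
\end{equation}

\begin{theorem}\label{t:mom}
For all integers $k,l\geq0$,
\begin{equation}\label{eq:mom}
\Ef\left[\SP^{k}\SvN^{l}\right]=(-1)^{l}\,l!\sum_{|\mu|=2k}\chi^{\mu}_{(2^{k})}\sum_{\substack{\nu\supseteq\mu\\|\nu|\leq2k+l}}\sigma_{\nu}\,C_{\nu/\mu}\,[z^{2k+l-|\nu|}]\frac{1}{(d+|\nu|+1)_{z}},
\end{equation}
where the partitions have at most $m$ parts, and $\chi^{\mu}_{(2^{k})}$ is the irreducible character of the symmetric group at a product of $k$ disjoint transpositions (equal to one for $k=0$).
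\end{theorem}

The number of terms in Eq.~(\ref{eq:mom}) is bounded in terms of $k$ and $l$ alone. In particular, no sums of length $m$ remain to be simplified. The cumulants take a simpler form.

\begin{theorem}\label{t:cum}
For every $l\geq2$,
\begin{equation}\label{eq:struct}
\kappa_{l}=(-1)^{l-1}\psi_{l-1}(d+1)+\sum_{\pi}r_{l,\pi}(d,n)\prod_{i}\psi_{\pi_{i}-1}(b),
\end{equation}
where $\pi$ runs over the nonempty partitions with $|\pi|\leq l$ and all parts at least $2$. The coefficients $r_{l,\pi}$ are rational functions of $d$ and $n$, given explicitly by Eqs.~(\ref{eq:tilt}) and~(\ref{eq:kl}) below. Any singularity at an admissible $n$ is removable at fixed $m$. In particular, for $n\geq m\geq2$,
\begin{equation}\label{eq:k4}
\kappa_{4}=-\psi_{3}(d+1)+a_{1}\psi_{3}(b)+a_{2}\psi_{2}(b)+a_{3}\psi_{1}^{2}(b)+a_{4}\psi_{1}(b),
\end{equation}
where, with $\Omega=(D+1)^{2}-N^{2}=(m^{2}-1)\big((2n-m)^{2}-1\big)$,
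\begin{subequations}\label{eq:a}
\begin{align}
a_{1}&=\frac{N^{6}+(9D+22)N^{4}+(6D^{2}-8D-83)N^{2}-(D+1)(D+4)(D+21)}{N(N^{2}-4)(D+2)(D+4)(D+6)},\\
a_{2}&=\frac{16\,\Omega\,(3D+10)}{(D+2)^{2}(D+4)^{2}(D+6)},\\
a_{3}&=\frac{12\,\Omega\,\big(2N^{4}-2(D+7)N^{2}+(D+4)(D+6)\big)}{N^{2}(N^{2}-4)(D+2)^{2}(D+4)(D+6)},\\
a_{4}&=\frac{16\,\Omega\,\Xi}{N(N^{2}-1)(N^{2}-4)(D+2)^{3}(D+4)^{2}(D+6)},\\
\Xi&=-12(3D+10)N^{4}-2(3D^{3}+12D^{2}-94D-332)N^{2}\nonumber\\
&\quad+9D^{4}+96D^{3}+276D^{2}-32D-736.
\end{align}
\end{subequations}
\end{theorem}

The last result contains the conjecture of Ref.~\cite{Wei20b} and needs no condition on $m/n$.

\begin{theorem}\label{t:clt}
Let $X=\sqrt{2}\,n(\SvN-\kappa_{1})$ and let $\mathcal{N}$ be a standard Gaussian variable. There are constants $K_{0},K_{1},\dots$ such that, for all $n\geq m\geq2$ and $l\geq1$,
\begin{equation}\label{eq:clt}
\left|\Ef[X^{l}]-\mathbb{E}[\mathcal{N}^{l}]\right|\leq\frac{K_{l}}{m},\qquad\left|2n^{2}\kappa_{2}-1\right|\leq\frac{K_{0}}{m^{2}}.
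\end{equation}
Consequently, $(\SvN-\kappa_{1})/\sqrt{\kappa_{2}}$ converges in distribution to $\mathcal{N}$ along every sequence with $m\to\infty$ and $n\geq m$.
\end{theorem}

\section{Higher Moments of Entropies over Bures-Hall Ensemble}
\subsection{Moment Relations}\label{sec:rel}
As in Refs.~\cite{Osipov10,Sarkar19,Wei20a}, we pass to the unconstrained ensemble on $(0,\infty)^{m}$,
\begin{equation}\label{eq:BHu}
h(\bm{x})\propto\prod_{1\leq i<j\leq m}\frac{(x_{i}-x_{j})^{2}}{x_{i}+x_{j}}\prod_{i=1}^{m}x_{i}^{\alpha}\e^{-x_{i}}.
\end{equation}
By homogeneity, $\theta=\sum_{i}x_{i}$ has the density $\theta^{d-1}\e^{-\theta}/\Gamma(d)$ and is independent of $\bm{\lambda}=\bm{x}/\theta$, which has the law~(\ref{eq:BH}).

Fix a power series $G$ with $G(0)=1$ and a partition $\mu$ with at most $m$ parts, and let $s_{\mu}$ be the Schur polynomial. Define
\begin{equation}
M_{f}(z)=\Ef\left[s_{\mu}(\bm{\lambda})\prod_{i=1}^{m}\lambda_{i}^{z\lambda_{i}}G(z\lambda_{i})\right],\qquad M_{h}(t)=\Eh\left[s_{\mu}(\bm{x})\prod_{i=1}^{m}x_{i}^{tx_{i}}G(tx_{i})\right].
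\end{equation}
Series in $z$ and $t$ are formal, and integrals act on each coefficient. All these integrals converge absolutely.

Substituting $\bm{x}=\theta\bm{\lambda}$ and $z=t\theta$ gives
\begin{equation*}
[t^{l}]\prod_{i}x_{i}^{tx_{i}}G(tx_{i})=\theta^{l}\,[z^{l}]\,\theta^{z}\prod_{i}\lambda_{i}^{z\lambda_{i}}G(z\lambda_{i}).
\end{equation*}
With $q=d+|\mu|$, integration over $\theta$ therefore yields
\begin{equation}\label{eq:rel0}
[t^{l}]M_{h}(t)=(d)_{|\mu|+l}\,[z^{l}]\big((q+l)_{z}M_{f}(z)\big),\qquad l\geq0.
\end{equation}
This triangular system determines $M_{f}$. To solve it, note that
\begin{equation}
[z^{l}]\frac{z^{k}(q+l)_{z}}{(q+k+1)_{z}}=\delta_{kl}.
\end{equation}
This is clear for $k\geq l$, and for $k<l$ the fraction is a polynomial of degree $l-1$. Hence
\begin{equation}\label{eq:rel}
M_{f}(z)=\sum_{k\geq0}\frac{[t^{k}]M_{h}(t)}{(d)_{|\mu|+k}}\,\frac{z^{k}}{(d+|\mu|+k+1)_{z}}.
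\end{equation}

To compute $M_{h}$ we use the Pfaffian form of the ensemble~\cite{FK16,Sarkar19}. Put
\begin{align}
I(u_{1},\dots,u_{m})&=\frac{1}{m!}\int_{(0,\infty)^{m}}\det\big(u_{j}(x_{i})\big)\prod_{i<j}\frac{x_{i}-x_{j}}{x_{i}+x_{j}}\prod_{i=1}^{m}\e^{-x_{i}}\dd x_{i},\\
J(u,v)&=\int_{0}^{\infty}\!\!\int_{0}^{\infty}\frac{x-y}{x+y}\,u(x)v(y)\e^{-x-y}\dd x\dd y,\qquad L(u)=\int_{0}^{\infty}u(x)\e^{-x}\dd x.
\end{align}
For even $m$, Schur's identity~\cite{Schur11} and de Bruijn's formula~\cite{deBruijn55} give, respectively,
\begin{equation}\label{eq:pf}
\prod_{i<j}\frac{x_{i}-x_{j}}{x_{i}+x_{j}}=\mathrm{Pf}\left(\frac{x_{i}-x_{j}}{x_{i}+x_{j}}\right),\qquad I(u_{1},\dots,u_{m})=\mathrm{Pf}\big(J(u_{i},u_{j})\big).
\end{equation}
For odd $m$ the same holds after bordering the two antisymmetric matrices by a last column with entries $1$ and $L(u_{i})$, respectively. Thus $I$ depends on the functions $u_{i}$ only through $J(u_{i},u_{j})$ and $L(u_{i})$.

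For $a>0$, consider the two series
\begin{align}
\phi_{a}(x)&=x^{a-1}x^{tx}G(tx)=\sum_{k\geq0}t^{k}x^{a+k-1}[z^{k}]\big(x^{z}G(z)\big),\\
\tilde{\phi}_{a}(x)&=\sum_{k\geq0}t^{k}x^{a+k-1}[z^{k}]\big((a+k)_{z}G(z)\big).\label{eq:phit}
\end{align}
The second contains no logarithms of $x$. The main step of the paper is the claim that
\begin{equation}\label{eq:key}
L(\phi_{a})=L(\tilde{\phi}_{a}),\qquad J(\phi_{a},\phi_{a'})=J(\tilde{\phi}_{a},\tilde{\phi}_{a'}),\qquad a,a'>0.
\end{equation}
In the first equality, the coefficient of $t^{k}$ on each side is $L_{a,k}=[z^{k}]\big(\Gamma(a+k+z)G(z)\big)$. For the second, let $\vartheta=t\,\partial_{t}$. Direct differentiation shows that
\begin{equation}\label{eq:euler}
\partial_{x}\left(x\e^{-x}\phi_{a}\right)=\e^{-x}\big(a+\vartheta-(1-t)x\big)\phi_{a}.
\end{equation}
Each coefficient of $x\e^{-x}\phi_{a}$ vanishes at $0$ and at $\infty$, so integrating Eq.~(\ref{eq:euler}) gives
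\begin{equation}\label{eq:ibp1}
(1-t)L(x\phi_{a})=(a+\vartheta)L(\phi_{a}).
\end{equation}
Next, integrate $(\partial_{x}x+\partial_{y}y)\big(\e^{-x-y}\phi_{a}(x)\phi_{a'}(y)\big)$ against the kernel $(x-y)/(x+y)$. The kernel and its images under $x\partial_{x}$ and $y\partial_{y}$ are bounded, so we may integrate by parts without boundary terms. The result is zero, because $x\partial_{x}+y\partial_{y}$ annihilates the kernel. By Eq.~(\ref{eq:euler}), and then Eq.~(\ref{eq:ibp1}),
\begin{align}
(a+a'+\vartheta)J(\phi_{a},\phi_{a'})&=(1-t)\big(L(x\phi_{a})L(\phi_{a'})-L(\phi_{a})L(x\phi_{a'})\big)\nonumber\\
&=L(\phi_{a'})\,(a+\vartheta)L(\phi_{a})-L(\phi_{a})\,(a'+\vartheta)L(\phi_{a'}).
\end{align}
(The cancellation of $x+y$ in the first line also underlies the Toda-type equation used in Ref.~\cite{HWWF26}.) Comparing coefficients,
\begin{equation}\label{eq:J}
[t^{l}]J(\phi_{a},\phi_{a'})=\sum_{j+k=l}\frac{(a+j)-(a'+k)}{(a+j)+(a'+k)}\,L_{a,j}L_{a',k}.
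\end{equation}
The case $l=0$ reads
\begin{equation}\label{eq:J0}
J(x^{a-1},x^{a'-1})=\frac{a-a'}{a+a'}\,\Gamma(a)\Gamma(a').
\end{equation}
By Eqs.~(\ref{eq:phit}) and~(\ref{eq:J0}), the right side of Eq.~(\ref{eq:J}) is $[t^{l}]J(\tilde{\phi}_{a},\tilde{\phi}_{a'})$. This proves Eq.~(\ref{eq:key}), and therefore
\begin{equation}\label{eq:remove}
I(\phi_{a_{1}},\dots,\phi_{a_{m}})=I(\tilde{\phi}_{a_{1}},\dots,\tilde{\phi}_{a_{m}})
\end{equation}
for any positive exponents $a_{1},\dots,a_{m}$. It remains to evaluate polynomial averages.

\subsection{Moments of Quantum Purity}
Equations~(\ref{eq:pf}) and~(\ref{eq:J0}) give, by the computation that also yields the normalization of the ensemble~\cite{FK16},
\begin{equation}\label{eq:Z}
I(x^{a_{1}-1},\dots,x^{a_{m}-1})=\prod_{i=1}^{m}\Gamma(a_{i})\prod_{i<j}\frac{a_{i}-a_{j}}{a_{i}+a_{j}}.
\end{equation}
For a partition $\nu$ with $\ell\leq m$ parts, let $I_{\nu}$ be the value of Eq.~(\ref{eq:Z}) at $a_{i}=b+\nu_{i}-i$. The bialternant formula reads
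\begin{equation}\label{eq:bialt}
s_{\nu}(\bm{x})\prod_{i<j}(x_{i}-x_{j})\prod_{i}x_{i}^{\alpha}=\det\left(x_{i}^{b+\nu_{j}-j-1}\right),
\end{equation}
so that
\begin{equation}\label{eq:Es}
\Eh[s_{\nu}]=\frac{I_{\nu}}{I_{\emptyset}}=\prod_{i=1}^{\ell}(b-i)_{\nu_{i}}\prod_{i<j\leq m}\frac{\nu_{i}-\nu_{j}+j-i}{j-i}\prod_{i<j\leq m}\frac{2b-i-j}{2b-i-j+\nu_{i}+\nu_{j}}.
\end{equation}
The middle product is $H_{\nu}^{-1}\prod_{(i,j)\in\nu}(m+j-i)$ by the hook-content formula~\cite{Macdonald}. In the last product, the factors with a given $i\leq\ell$ and with $\ell<j\leq m$ telescope to $(N-m+1-i)_{\nu_{i}}/(2b-\ell-i)_{\nu_{i}}$. Since $(m+c)(N-m+c)=\Delta_{c}$, we arrive at
\begin{equation}\label{eq:Efs}
\Ef[s_{\nu}]=\frac{I_{\nu}}{(d)_{|\nu|}I_{\emptyset}}=\sigma_{\nu}.
\end{equation}
The Frobenius formula~\cite{Macdonald}
\begin{equation}\label{eq:frob}
\SP^{k}=\sum_{|\mu|=2k}\chi^{\mu}_{(2^{k})}s_{\mu}(\bm{\lambda})
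\end{equation}
now gives every moment of purity, which is the case $l=0$ of Theorem~\ref{t:mom}.

We record the low orders for later use. With $\Pi_{k}=\prod_{i=1}^{k-1}(D+2i)$ and $\Omega=\Delta_{1}\Delta_{-1}$,
\begin{gather}
\sigma_{2}=\frac{(N+1)\Delta_{1}}{2N\Pi_{2}},\qquad\sigma_{3}=\frac{(N+3)\Delta_{1}\Delta_{2}}{6N\Pi_{3}},\qquad\sigma_{21}=\frac{\Omega}{3\Pi_{3}},\nonumber\\
\sigma_{4}=\frac{(N+3)(N+5)\Delta_{1}\Delta_{2}\Delta_{3}}{24N(N+2)\Pi_{4}},\qquad\sigma_{31}=\frac{(N+1)(N+3)\Omega\Delta_{2}}{8N(N+2)\Pi_{4}}.\label{eq:table}
\end{gather}
Evaluating Eq.~(\ref{eq:sigma}) at the conjugate partitions $11$, $111$, $1111$, and $211$ gives the same expressions with $N$ replaced by $-N$ at fixed $D$. The power sums $P_{k}=\sum_{i}\lambda_{i}^{k}$ satisfy, because $P_{1}=1$,
\begin{gather}
P_{2}=s_{2}-s_{11},\qquad P_{3}=1-3s_{21},\qquad P_{2}^{2}=1-4(s_{31}+s_{211}),\nonumber\\
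P_{4}=s_{4}-s_{31}+s_{211}-s_{1111}.\label{eq:p2s}
\end{gather}
Taking averages recovers the mean purity in Eq.~(\ref{eq:means}) and gives
\begin{equation}\label{eq:Pk}
\Ef[P_{3}]=\frac{N^{2}+4D+7}{(D+2)(D+4)},\qquad\Ef[P_{4}]=a_{1},\qquad\mathrm{Var}(P_{2})=\frac{a_{3}}{3},
\end{equation}
where from now on $a_{1},\dots,a_{4}$ denote the coefficients in Eq.~(\ref{eq:a}).

\subsection{Moments of von Neumann Entropy}
Let $k_{j}=\mu_{j}-j$. By Eqs.~(\ref{eq:bialt}) and~(\ref{eq:remove}),
\begin{equation}
I_{\emptyset}M_{h}(t)=I(\phi_{b+k_{1}},\dots,\phi_{b+k_{m}})=I(\tilde{\phi}_{b+k_{1}},\dots,\tilde{\phi}_{b+k_{m}}),
\end{equation}
where
\begin{equation*}
\tilde{\phi}_{b+k_{j}}(x)=\sum_{p\geq k_{j}}t^{p-k_{j}}x^{b+p-1}[z^{p-k_{j}}]\big((b+p)_{z}G(z)\big).
\end{equation*}
As $I$ is multilinear and alternating, the expansion is a sum over integers $p_{1}>\dots>p_{m}\geq-m$. Writing $p_{i}=\nu_{i}-i$ turns it into a sum over partitions with at most $m$ parts,
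\begin{equation}\label{eq:Mh}
M_{h}(t)=\sum_{\nu}t^{|\nu|-|\mu|}\,C^{G}_{\nu/\mu}\frac{I_{\nu}}{I_{\emptyset}},\qquad C^{G}_{\nu/\mu}=\det\Big([z^{\nu_{i}-\mu_{j}-i+j}]\,(b+\nu_{i}-i)_{z}G(z)\Big)_{i,j=1}^{m}.
\end{equation}
If $\nu_{r}<\mu_{r}$ for some $r$, all entries with $i\geq r\geq j$ vanish, and so does the determinant. If $\nu\supseteq\mu$ has $\ell$ parts, each row $i>\ell$ has zeros to the left of the diagonal and a one on it, so the determinant may be taken of size $\ell$. Inserting Eqs.~(\ref{eq:Mh}) and~(\ref{eq:Efs}) into the moment relation~(\ref{eq:rel}), we obtain
\begin{equation}\label{eq:master}
\Ef\left[s_{\mu}(\bm{\lambda})\,\e^{-z\SvN}\prod_{i=1}^{m}G(z\lambda_{i})\right]=\sum_{\nu\supseteq\mu}\sigma_{\nu}\,C^{G}_{\nu/\mu}\,\frac{z^{|\nu|-|\mu|}}{(d+|\nu|+1)_{z}}.
\end{equation}

The choice $G=1$ gives $C^{G}_{\nu/\mu}=C_{\nu/\mu}$. Extracting the coefficient of $z^{l}$ and using Eq.~(\ref{eq:frob}) proves Theorem~\ref{t:mom}.

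The second choice is $G(z)=1/(b)_{z}$. The corresponding one-variable weight $x^{tx}\e^{-x}/\Gamma(b+tx)$ is familiar from the Kendall-Ressel distributions~\cite{Kendall57,LM90}. Since $(b+p)_{z}/(b)_{z}=(b+z)_{p}/(b)_{p}$, the determinant $C^{G}_{\nu/\mu}$ becomes
\begin{equation}\label{eq:R}
R_{\nu/\mu}=\det\left([z^{\nu_{i}-\mu_{j}-i+j}]\frac{(b+z)_{\nu_{i}-i}}{(b)_{\nu_{i}-i}}\right)_{i,j=1}^{\ell},
\end{equation}
which is a rational function of $n$. Take $\mu=\emptyset$ and $\nu\neq\emptyset$. The first row then consists of the coefficients of $z^{\nu_{1}-1+j}$, $j\geq1$, in a polynomial of degree $\nu_{1}-1$. Hence $R_{\nu/\emptyset}=0$, and only the term $\nu=\emptyset$ survives in Eq.~(\ref{eq:master}). This is Eq.~(\ref{eq:id}) as an identity of Taylor series. Both sides of Eq.~(\ref{eq:id}) are entire, because $1/\Gamma$ is entire and $\bm{\lambda}$ ranges over a compact set. Theorem~\ref{t:id} follows.

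\subsection{Cumulants of von Neumann Entropy}
Define
\begin{equation}\label{eq:W}
W(z)=\frac{(d+1)_{z}\,\e^{-z\SvN}}{\prod_{i=1}^{m}(b)_{z\lambda_{i}}},\qquad\langle F\rangle_{z}=\Ef[F\,W(z)].
\end{equation}
Theorem~\ref{t:id} says that $\langle1\rangle_{z}=1$, and Eq.~(\ref{eq:master}) gives
\begin{equation}\label{eq:tilt}
\langle s_{\mu}\rangle_{z}=\sum_{\nu\supseteq\mu}\sigma_{\nu}R_{\nu/\mu}\,z^{|\nu|-|\mu|}\prod_{i=1}^{|\nu|}\frac{d+i}{d+i+z}.
\end{equation}
We have $(d+1)_{z}\,\Ef[\e^{-z\SvN}]=\langle\prod_{i}(b)_{z\lambda_{i}}\rangle_{z}$. Taking logarithms and using Eq.~(\ref{eq:poch}), we find for $l\geq2$
\begin{equation}\label{eq:kl}
\kappa_{l}=(-1)^{l-1}\psi_{l-1}(d+1)+(-1)^{l}\,l!\,[z^{l}]\ln\left\langle\exp\sum_{k=2}^{l}\psi_{k-1}(b)P_{k}\frac{z^{k}}{k!}\right\rangle_{z}.
\end{equation}

Products of power sums are integer combinations of Schur polynomials, and no polygamma function occurs in Eq.~(\ref{eq:tilt}). The last term of Eq.~(\ref{eq:kl}) is therefore a polynomial in $\psi_{1}(b),\dots,\psi_{l-1}(b)$ whose coefficients are computed from Eq.~(\ref{eq:tilt}). It has no constant term because $\langle1\rangle_{z}=1$. Each factor $\psi_{k-1}(b)$ comes with $z^{k}$, which gives the restriction $|\pi|\leq l$.

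A partition with more than $m$ parts contributes the factor $\Delta_{-m}=0$ to Eq.~(\ref{eq:sigma}). For given $l$ and $m$, the restriction to at most $m$ parts can thus be dropped for all but finitely many $n$. The coefficients are then rational functions of $d$ and $n$ with no other dependence on $m$. The restricted sums are continuous in $n\geq m$, so the exceptional points are removable. This proves Eq.~(\ref{eq:struct}).

For $l=3$ and $l=4$, Eq.~(\ref{eq:kl}) reads
\begin{align}
\kappa_{3}&=\psi_{2}(d+1)-\psi_{2}(b)\Ef[P_{3}]-3\psi_{1}(b)\,[z]\langle P_{2}\rangle_{z},\label{eq:k3}\\
\kappa_{4}&=-\psi_{3}(d+1)+\psi_{3}(b)\Ef[P_{4}]+4\psi_{2}(b)\,[z]\langle P_{3}\rangle_{z}\nonumber\\
&\quad+3\psi_{1}^{2}(b)\mathrm{Var}(P_{2})+12\psi_{1}(b)\,[z^{2}]\langle P_{2}\rangle_{z}.\label{eq:k4a}
\end{align}
The determinants~(\ref{eq:R}) that enter are
\begin{gather}
R_{3/2}=R_{31/21}=\frac{4(N+2)}{(N+1)(N+3)},\qquad R_{21/2}=-\frac{2}{N-1},\qquad R_{31/2}=R_{3/2}R_{21/2},\nonumber\\
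R_{4/2}=\frac{12}{(N+1)(N+5)},\qquad R_{211/2}=\frac{4}{(N-1)(N-3)},\qquad R_{22/2}=R_{22/21}=0,
\end{gather}
and those of the conjugate shapes, which evaluate to the same expressions with $N$ replaced by $-N$. Together with Eqs.~(\ref{eq:table}) and~(\ref{eq:p2s}), and with $\eta_{k}=\prod_{i=1}^{k}\big(1+2z/(D+2i)\big)^{-1}$, Eq.~(\ref{eq:tilt}) gives
\begin{align}
\langle P_{3}\rangle_{z}&=1-\frac{\Omega}{\Pi_{3}}\eta_{3}-\frac{6\Omega}{\Pi_{4}}z+O(z^{2}),\\
\langle P_{2}\rangle_{z}&=\Ef[\SP]\,\eta_{2}+\frac{4\big(3N^{4}+(6D+5)N^{2}-2(D+1)(D+4)\big)}{3N(N^{2}-1)\Pi_{3}}\,z\eta_{3}+wz^{2}+O(z^{3}),
\end{align}
where
\begin{equation*}
w=\frac{12\big(N^{6}+3DN^{4}-(2D^{2}+20D+21)N^{2}+(D+1)(D+4)(D+5)\big)}{N(N^{2}-1)(N^{2}-4)\Pi_{4}}.
\end{equation*}
Expanding $\eta_{2}$ and $\eta_{3}$, we obtain
\begin{equation}\label{eq:coefs}
[z]\langle P_{2}\rangle_{z}=\frac{4\Omega(3N^{2}-2D-7)}{3N(N^{2}-1)(D+2)^{2}(D+4)},\qquad[z]\langle P_{3}\rangle_{z}=\frac{a_{2}}{4},\qquad[z^{2}]\langle P_{2}\rangle_{z}=\frac{a_{4}}{12}.
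\end{equation}
With Eqs.~(\ref{eq:Pk}) and~(\ref{eq:coefs}), Eq.~(\ref{eq:k3}) reproduces the third cumulant of Ref.~\cite{WHW25}, and Eq.~(\ref{eq:k4a}) becomes Eq.~(\ref{eq:k4}). This completes the proof of Theorem~\ref{t:cum}.

\subsection{Gaussian Limit of von Neumann Entropy}
Here $n\geq m\geq2$, so that $D\geq mn\geq m^{2}$, and $\|\cdot\|_{p}$ is the $L^{p}$ norm of a random variable. Implied constants may depend on $k$, $l$, and $p$, but not on $m$ or $n$. By Eqs.~(\ref{eq:W}), (\ref{eq:poch}), and~(\ref{eq:means}),
\begin{equation}\label{eq:WX}
W(-\sqrt{2}\,n\tau)=\exp\left(\tau X-\sum_{k\geq2}\frac{(-\sqrt{2}\,\tau)^{k}}{k!}Y_{k}\right),\quad Y_{k}=n^{k}\big(\psi_{k-1}(b)P_{k}-\psi_{k-1}(d+1)\big),
\end{equation}
and this series has mean one by Theorem~\ref{t:id}. We shall show that, for every finite $p\geq1$,
\begin{equation}\label{eq:Y}
\left\|Y_{2}-\tfrac{1}{2}\right\|_{p}=O(1/m),\qquad\|Y_{k}\|_{p}=O(1/m),\quad k\geq3.
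\end{equation}
It is enough to take $p=2,4,8,\dots$.

We first need a concentration bound. The Brascamp-Lieb inequality~\cite{BL76,BL00} states that if a probability density on an open convex set is proportional to $\e^{-|\bm{y}|^{2}-V(\bm{y})}$, with $V$ smooth and convex, then $\mathrm{Var}(F)\leq\frac{1}{2}\mathbb{E}|\nabla F|^{2}$ for bounded smooth $F$. Under Eq.~(\ref{eq:BHu}), the ordered variables $y_{i}=\sqrt{x_{i}}$ have a density of this form on $y_{1}>\dots>y_{m}>0$, with
\begin{equation}
V(\bm{y})=-2(n-m)\sum_{i}\ln y_{i}+\sum_{i<j}\ln\left(\frac{1}{(y_{i}-y_{j})^{2}}+\frac{1}{(y_{i}+y_{j})^{2}}\right).
\end{equation}
This function is convex, because a sum of log-convex functions is log-convex.

The passage to $L^{p}$ is standard. Let $\bar{F}=F-\mathbb{E}F$. For $p\geq4$, applying the inequality to $\bar{F}^{p/2}$ and using H\"older's inequality gives $\|\bar{F}\|_{p}^{2}\leq\|\bar{F}\|_{p/2}^{2}+\frac{p^{2}}{8}\|\nabla F\|_{p}^{2}$. By induction, $\|\bar{F}\|_{p}\leq p\|\nabla F\|_{p}$. If $F=\sum_{i}u(\lambda_{i})$ with $u$ a polynomial and $\lambda_{i}=y_{i}^{2}/\theta$, then
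\begin{equation*}
|\nabla F|^{2}=\frac{4}{\theta}\sum_{i}\lambda_{i}\Big(u'(\lambda_{i})-\sum_{j}\lambda_{j}u'(\lambda_{j})\Big)^{2}\leq\frac{4}{\theta}\sum_{i}\lambda_{i}u'(\lambda_{i})^{2}.
\end{equation*}
For $d\geq p$ we have $\Eh[\theta^{-p/2}]=\Gamma(d-p/2)/\Gamma(d)\leq(2/d)^{p/2}$. Since $\theta$ and $\bm{\lambda}$ are independent,
\begin{equation}\label{eq:conc}
\|\bar{F}\|_{p}\leq\frac{4p}{\sqrt{mn}}\,\Big\|\sum_{i}\lambda_{i}u'(\lambda_{i})^{2}\Big\|_{p}^{1/2},\qquad d\geq p.
\end{equation}

Let $Q_{k}=P_{k}-m^{1-k}$, so that
\begin{equation}
Q_{2}=\sum_{i}\left(\lambda_{i}-\frac{1}{m}\right)^{2},\qquad Q_{3}=\sum_{i}\left(\lambda_{i}+\frac{2}{m}\right)\left(\lambda_{i}-\frac{1}{m}\right)^{2}.
\end{equation}
From Eqs.~(\ref{eq:means}) and~(\ref{eq:Pk}),
\begin{equation}\label{eq:EQ}
\Ef[Q_{2}]=\frac{(m^{2}-1)(4n-m)}{2mn(D+2)},\qquad\Ef[Q_{3}]=\frac{(m^{2}-1)(6D+m^{2}+8)}{m^{2}(D+2)(D+4)}\leq\frac{7}{mn}.
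\end{equation}
The sum on the right of Eq.~(\ref{eq:conc}) is at most $4Q_{3}$ for $F=Q_{2}$ and at most $36Q_{3}$ for $F=Q_{3}$. The latter bound gives $mn\|Q_{3}\|_{p}\leq7+24p\,(mn\|Q_{3}\|_{p})^{1/2}$. Therefore
\begin{equation}\label{eq:Q}
\|Q_{3}\|_{p}=O\left(\frac{1}{mn}\right),\qquad\big\|Q_{2}-\Ef[Q_{2}]\big\|_{p}=O\left(\frac{1}{mn}\right).
\end{equation}
These estimates also hold for $d<p$, where $mn<2p$ and $0\leq Q_{k}\leq1$. For $k\geq3$, Taylor's formula for $\lambda^{k}$ at $1/m$ gives
\begin{equation}\label{eq:Qk}
0\leq Q_{k}\leq\binom{k}{2}\sum_{i}\max\left(\lambda_{i},\frac{1}{m}\right)^{k-2}\left(\lambda_{i}-\frac{1}{m}\right)^{2}\leq\binom{k}{2}Q_{3}.
\end{equation}

For $k\geq2$ and $y\geq1$, Stirling's series gives $\psi_{k-1}(y+\frac{1}{2})=(-1)^{k}(k-2)!\,y^{1-k}\big(1+O(y^{-2})\big)$. We apply it at $y=n$ and at $y=d+\frac{1}{2}=mn(1-\epsilon)$, where $\epsilon=(m^{2}-1)/(2mn)\in[0,\frac{1}{2}]$, to get
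\begin{equation}\label{eq:Yk}
\frac{(-1)^{k}Y_{k}}{(k-2)!}=nQ_{k}\big(1+O(n^{-2})\big)+nm^{1-k}\big(1-(1-\epsilon)^{1-k}+O(n^{-2})\big),
\end{equation}
with deterministic error terms. For $k\geq3$, the first term is $O(1/m)$ in $L^{p}$ by Eqs.~(\ref{eq:Q}) and~(\ref{eq:Qk}), and the second is $O(m^{2-k})$. For $k=2$, Eq.~(\ref{eq:Q}) shows that $\|Y_{2}-\Ef[Y_{2}]\|_{p}=O(1/m)$, while Eqs.~(\ref{eq:k2}), (\ref{eq:EQ}), and~(\ref{eq:Yk}) give
\begin{align}
n^{2}\kappa_{2}=\Ef[Y_{2}]&=\frac{(m^{2}-1)(4n-m)}{2m(D+2)}-\frac{n(m^{2}-1)}{m(D+1)}+O(m^{-2})\nonumber\\
&=\frac{m(4n-m)}{2D}-\frac{mn}{D}+O(m^{-2})=\frac{1}{2}+O(m^{-2}).
\end{align}
This proves Eq.~(\ref{eq:Y}) and the second estimate in Eq.~(\ref{eq:clt}).

We can now write Eq.~(\ref{eq:WX}) as $\e^{\tau X-\tau^{2}/2}\big(1+\sum_{k\geq2}Z_{k}\tau^{k}\big)$, where $Z_{k}$ is a fixed polynomial without constant term in $Y_{2}-\frac{1}{2},Y_{3},\dots,Y_{k}$. By Eq.~(\ref{eq:Y}), $\|Z_{k}\|_{p}=O(1/m)$ for all finite $p$. The first factor generates the Hermite polynomials $\mathrm{He}_{l}(X)$, and the product has mean one. Thus
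\begin{equation}\label{eq:He}
\Ef[\mathrm{He}_{l}(X)]=-\sum_{k=2}^{l}\frac{l!}{(l-k)!}\,\Ef[\mathrm{He}_{l-k}(X)Z_{k}],\qquad l\geq1.
\end{equation}
For even $l$, Eq.~(\ref{eq:He}) and H\"older's inequality give $\|X\|_{l}^{l}=O\big(1+\|X\|_{l}^{l-2}\big)$. The norm is finite because $\SvN$ is bounded, so $\|X\|_{l}=O(1)$. Returning to Eq.~(\ref{eq:He}), we find $\Ef[\mathrm{He}_{l}(X)]=O(1/m)$ for every $l\geq1$. Since $\mathbb{E}[\mathrm{He}_{l}(\mathcal{N})]=0$ for $l\geq1$, expanding $X^{l}$ in Hermite polynomials gives the first estimate in Eq.~(\ref{eq:clt}). The Gaussian law is determined by its moments, and Theorem~\ref{t:clt} follows.

The order $1/m$ in Eq.~(\ref{eq:clt}) cannot be improved for $l=3$. Indeed, for $m=n$, Eq.~(\ref{eq:k3}) gives $\kappa_{3}\sim-m^{-4}$, so that $\Ef[X^{3}]\sim-2\sqrt{2}/m$.

\end{document}
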